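\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large\bf An elementary derivation of the spectral gap\\ of the Erlang A diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Halfin-Whitt regime, the many-server queue with abandonments is approximated by a diffusion whose drift is linear on either side of the origin. Van Leeuwaarden and Knessl identified the spectral gap of this diffusion as the first root of an equation in parabolic cylinder functions. We give a short proof of their theorem, for all values of the parameters. The recurrence relations reduce the equation to a sum of two terms whose signs can be read off. The intermediate value theorem then produces the first root, the corresponding eigenfunction is seen to be increasing, and the Cauchy-Schwarz inequality shows that no mode decays more slowly. The proof needs no Laplace transform, no theorem on discreteness of the spectrum, and no asymptotic expansion.
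\end{abstract}

\section{Introduction}

Large service systems are often staffed so that the spare capacity is of the order of the square root of the load. This is the Halfin-Whitt regime \cite{HW}. Their performance is usually computed in steady state, and so one wants to know how quickly the steady state is reached. The spectral gap measures this speed.

The basic model with impatient customers is the Erlang A model, or $M/M/s+M$ queue. It has $s$ servers working at unit rate, and each waiting customer leaves at rate $\eta>0$. Suppose that the arrival rate is $s-\beta\sqrt{s}+o(\sqrt s)$ with $\beta\in\R$. Garnett, Mandelbaum and Reiman \cite{GMR} showed that the number of customers, centered at $s$ and divided by $\sqrt s$, converges to a diffusion $(X(t))_{t\ge0}$. This diffusion moves as an Ornstein-Uhlenbeck (OU) process with restoring rate $1$ below zero, and as one with restoring rate $\eta$ above zero.

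For the queue without abandonments, the limiting spectral gap was found by Gamarnik and Goldberg \cite{GG}. For $\eta>0$ the gap of $X$ was determined by van Leeuwaarden and Knessl \cite[Theorem~1]{vLK}. They compute the Laplace transform of the transient density from a $4\times4$ linear system, decide which of its apparent poles cancel, and invoke the theorem of Weyl and Titchmarsh on discreteness of the spectrum. A second route is the eigenfunction expansion for threshold diffusions of Decamps, Goovaerts and Schoutens \cite{DGS}, which Hu and Xi \cite[Proposition~2.4]{HX} write out for two OU pieces. Both routes describe the whole spectrum. Even when cut down to a matching of solutions at the origin, they rely on singular Sturm-Liouville theory to show that a first nonzero eigenvalue exists, and on the behavior of the solutions at infinity to show that none has been missed.

We avoid both steps by constructing a single eigenfunction and showing that it is increasing. The principle that an increasing eigenfunction belongs to the gap is due to Chen and Wang \cite{CW} (see also \cite{BJ}), and the Cauchy-Schwarz proof of it that we include is Chen's \cite{Chen}. What we add is a direct construction of this eigenfunction. We match its \emph{derivative} at the origin. The matching condition then carries the explicit factors $1-\lambda$ and $\eta-\lambda$, and these force a root to appear before the derivative can lose its positivity.

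Section~\ref{sec:main} states the results. Section~\ref{sec:pcf} lists the few facts about parabolic cylinder functions that we use, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Let $\kappa(x)=1$ for $x\le0$ and $\kappa(x)=\eta$ for $x>0$, and put $b(x)=\beta+\kappa(x)x$. The density $p=p(x,t;x_0)$ of $X(t)$, given $X(0)=x_0$, obeys
\begin{equation}\label{forward}
\frac{\partial p}{\partial t}=\frac{\partial^2p}{\partial x^2}+\frac{\partial}{\partial x}[b(x)p],
\end{equation}
with $p$ and $\partial p/\partial x$ continuous at $x=0$. The stationary density is $\pi(x)=Ce^{-\beta x-\kappa(x)x^2/2}$, where $C$ is a normalizing constant. Since $\pi'=-b\pi$, the operator on the right of \eqref{forward} sends $\pi f$ to $\pi Lf$, where
\begin{equation}\label{L}
Lf=f''-bf'=\frac{(\pi f')'}{\pi}.
\end{equation}
We call $-\lambda$ an \emph{eigenvalue} if $Lf=-\lambda f$ for some nonzero $f\in C^2(\R)\cap L^2(\pi)$. This is the eigenvalue problem of \cite[Section~4]{vLK}, written for $f=\psi/\sqrt{\pi}$ with $\psi$ as there. (A $C^1$ function that solves the equation away from $0$ is $C^2$, because $b$ is continuous.) As in \cite{vLK}, the \emph{spectral gap} is the absolute value of the least negative eigenvalue, where ``least negative'' means negative and closest to zero.

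With $D_\nu$ the parabolic cylinder function, define
\begin{equation}\label{V}
\V(\theta)=-\sqrt{\eta}\,D_{-\theta}(-\beta)D'_{-\theta/\eta}\big(\tfrac{\beta}{\sqrt\eta}\big)-D'_{-\theta}(-\beta)D_{-\theta/\eta}\big(\tfrac{\beta}{\sqrt\eta}\big).
\end{equation}

\begin{theorem}[van Leeuwaarden and Knessl]\label{thm}
Let $\beta\in\R$ and $\eta>0$. The equation $\V(\theta)=0$ has a least negative solution $\hat\theta$, and the spectral gap of $X$ is $r=-\hat\theta$. More precisely, $-r$ is an eigenvalue, and every nonzero eigenvalue has real part at most $-r$. For $\beta=0$ the equation $\V(\theta)=0$ is equivalent to
\begin{equation}\label{gamma}
\frac{\sqrt{\eta}}{\Gamma(\frac{\theta}{2\eta})\Gamma(\frac{1+\theta}{2})}+\frac{1}{\Gamma(\frac{\theta}{2})\Gamma(\frac12+\frac{\theta}{2\eta})}=0.
\end{equation}
\end{theorem}

We derive the theorem from the next two propositions. The first is the construction.

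\begin{proposition}\label{prop:h}
The function $\V$ has a least negative zero $-r$. There is an $h\in C^2(\R)$ with
\[
Lh=-rh,\qquad h'>0\ \text{ on }\R,
\]
such that $h$ and $h'$ grow at most polynomially.
\end{proposition}

The proof also shows that $r=1$ if $\eta=1$, and that $r$ lies strictly between $1$ and $\eta$ otherwise, in agreement with \cite[Section~7]{vLK}. From now on $r$ and $h$ are as in Proposition~\ref{prop:h}, and $\Var$ denotes variance under $\pi$.

\begin{proposition}\label{prop:P}
If $f$ is complex-valued and locally absolutely continuous, with $f,f'\in L^2(\pi)$, then
\begin{equation}\label{poincare}
r\Var(f)\le\int_\R|f'|^2\pi\,dx.
\end{equation}
Equality holds exactly when $f$ is a linear combination of $1$ and $h$.
\end{proposition}

Thus $r$ is also the spectral gap in the variational sense. Two further descriptions of the gap are used in \cite{vLK}, one through the relaxation time and one through the Laplace transform of $p$. Both follow from the next result, which plays no part in the proof of Theorem~\ref{thm}.

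\begin{proposition}\label{prop:time}
Scale $h$ so that $\int h^2\pi\,dx=1$. For all $x,x_0\in\R$,
\begin{equation}\label{longtime}
p(x,t;x_0)-\pi(x)=e^{-rt}\big[\pi(x)h(x)h(x_0)+o(1)\big],\qquad t\to\infty.
\end{equation}
\end{proposition}

Being strictly increasing, $h$ vanishes at no more than one point. If neither $x$ nor $x_0$ is that point, \eqref{longtime} shows that the relaxation time $\inf\{T>0:p(x,t;x_0)-\pi(x)=O(e^{-t/T})\}$ equals $1/r$. It also shows that $\int_0^\infty e^{-\theta t}[p(x,t;x_0)-\pi(x)]\,dt$ is analytic for $\re\theta>-r$ and unbounded as $\theta\downarrow-r$. Hence $-r$ is the dominant singularity of the Laplace transform of $p$ in the left half-plane. The exceptional point is present already for the ordinary OU process ($\eta=1$), where $h(x)=x+\beta$.

\section{Parabolic cylinder functions and their signs}\label{sec:pcf}

It is convenient to work with $H_\nu(z)=e^{z^2/4}D_\nu(z)$. We quote the following from \cite[Sections 12.2, 12.5 and 12.8]{Temme}. The function $H_\nu(z)$ is entire in $\nu$ and $z$, and is real when both are real. We have
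\begin{equation}\label{integral}
H_0(z)=1,\qquad H_\nu(z)=\frac{1}{\Gamma(-\nu)}\int_0^\infty t^{-\nu-1}e^{-zt-t^2/2}\,dt\quad(\nu<0),
\end{equation}
and, for all $\nu$,
\begin{equation}\label{rec}
H_\nu'(z)=\nu H_{\nu-1}(z),\qquad H_{\nu+1}(z)=zH_\nu(z)-H'_\nu(z).
\end{equation}
Differentiating the second relation and using the first gives
\begin{equation}\label{ode}
H_\nu''(z)=zH_\nu'(z)-\nu H_\nu(z).
\end{equation}
For \eqref{gamma} we also need the values
\begin{equation}\label{zero}
D_\nu(0)=\frac{2^{\nu/2}\,\Gamma(\frac12)}{\Gamma(\frac{1-\nu}{2})},\qquad
D'_\nu(0)=-\frac{2^{(\nu+1)/2}\,\Gamma(\frac12)}{\Gamma(-\frac{\nu}{2})}.
\end{equation}

Positivity of $H_\nu$ on a half-line can be tested at the endpoint alone. The idea is that of Newton's rule for bounding the roots of a polynomial by the signs of its derivatives.

\begin{proposition}\label{prop:sign}
Let $a,\nu\in\R$, and suppose that $H_\mu(a)>0$ for all $\mu\le\nu$. Then on $[a,\infty)$ the function $H_\nu$ is positive, and $H_\nu$ and $H'_\nu$ grow at most polynomially.
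\end{proposition}

\begin{proof}
For $\nu\le0$, \eqref{integral} shows that $H_\nu$ is positive and nonincreasing. For $\nu>0$ we have $H_\nu(z)=H_\nu(a)+\nu\int_a^zH_{\nu-1}(\xi)\,d\xi$, so positivity and polynomial growth pass from $H_{\nu-1}$ to $H_\nu$. Induction on $\lceil\nu\rceil$ proves the claims about $H_\nu$. They apply also to $H_{\nu-1}$, and $H'_\nu=\nu H_{\nu-1}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:h}}

If $Lh=-\lambda h$, then $g=h'$ satisfies
\begin{equation}\label{g}
g''-bg'=(\kappa-\lambda)g,\qquad x\ne0.
\end{equation}
We look for a positive $C^1$ solution of \eqref{g}. Put $z_1=-\beta$ and $z_2=\beta/\sqrt\eta$. By \eqref{ode}, the functions
\[
u_\lambda(x)=H_{\lambda-1}(z_1-x),\qquad v_\lambda(x)=H_{\lambda/\eta-1}(z_2+\sqrt\eta\,x)
\]
solve \eqref{g} for $x<0$ and for $x>0$, respectively. Write $A(\lambda)=u_\lambda(0)$ and $B(\lambda)=v_\lambda(0)$. By the first relation in \eqref{rec}, the Wronskian $W(\lambda)=u'_\lambda(0)v_\lambda(0)-u_\lambda(0)v'_\lambda(0)$ equals
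\begin{equation}\label{W}
W(\lambda)=(1-\lambda)\,A(\lambda-1)B(\lambda)+\frac{\eta-\lambda}{\sqrt\eta}\,A(\lambda)B(\lambda-\eta).
\end{equation}

We first relate $W$ to $\V$. Let $\mu=\lambda/\eta$, and substitute $D'_\nu(z)=e^{-z^2/4}[H'_\nu(z)-\frac z2H_\nu(z)]$ in \eqref{V}. The terms without a derivative cancel, since $z_1+\sqrt\eta\,z_2=0$. Hence
\begin{align*}
e^{(z_1^2+z_2^2)/4}\,\V(-\lambda)&=-\sqrt\eta\,H_\lambda(z_1)H'_\mu(z_2)-H'_\lambda(z_1)H_\mu(z_2)\\
&=-\frac{\lambda}{\sqrt\eta}\Big[H_\lambda(z_1)\,v_\lambda(0)+u_\lambda(0)\,\sqrt\eta\,H_\mu(z_2)\Big]
=-\frac{\lambda}{\sqrt\eta}\,W(\lambda).
\end{align*}
The last step is the second relation in \eqref{rec}, which gives $H_\lambda(z_1)=u'_\lambda(0)-\beta u_\lambda(0)$ and $\sqrt\eta\,H_\mu(z_2)=\beta v_\lambda(0)-v'_\lambda(0)$. So for $\lambda>0$, $\V(-\lambda)=0$ if and only if $W(\lambda)=0$.

Next we read off the signs in \eqref{W}. By \eqref{integral}, $A>0$ on $(-\infty,1]$ and $B>0$ on $(-\infty,\eta]$.
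\begin{itemize}
\item If $\eta=1$, then $W>0$ on $(-\infty,1)$ and $W(1)=0$. The smallest zero of $W$ is $r=1$.
\item If $\eta<1$, then $W>0$ on $(-\infty,\eta]$. Let $\lambda_*\in(\eta,1]$ be the smallest zero of $(1-\lambda)B(\lambda)$, so that $A$ and $B$ are positive on $(-\infty,\lambda_*)$. At $\lambda_*$ the first term of \eqref{W} vanishes. The second is negative, because $A(\lambda_*)>0$ and $B(\lambda_*-\eta)>0$. By the intermediate value theorem $W$ has a smallest zero $r$, and $\eta<r<\lambda_*$.
\item If $\eta>1$, the two terms exchange roles. Now $W>0$ on $(-\infty,1]$, and we let $\lambda_*\in(1,\eta]$ be the smallest zero of $(\eta-\lambda)A(\lambda)$. At $\lambda_*$ the second term vanishes and the first is negative. So $W$ has a smallest zero $r$, and $1<r<\lambda_*$.
\end{itemize}
In each case $-r$ is the least negative zero of $\V$, and $A$ and $B$ are positive on $(-\infty,r]$.

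Now define
\[
g(x)=\begin{cases}u_r(x)/A(r),&x\le0,\\ v_r(x)/B(r),&x\ge0.\end{cases}
\]
This function is $C^1$, because $W(r)=0$. Proposition~\ref{prop:sign}, applied with $(a,\nu)=(z_1,r-1)$ and with $(a,\nu)=(z_2,r/\eta-1)$, shows that $g>0$ and that $g$ and $g'$ grow at most polynomially. The function $h=(bg-g')/r$ is continuous and of polynomial growth, and for $x\neq0$ equation \eqref{g} gives $h'=(\kappa g+bg'-g'')/r=g$. Therefore $h'=g$ on all of $\R$, so $h\in C^2(\R)$ and $Lh=g'-bg=-rh$.\qed

\subsection{Proof of Proposition \ref{prop:P}}

We follow Chen \cite{Chen}. By \eqref{L} we have $(\pi h')'=-r\pi h$, and $\pi h'$ tends to zero at $\pm\infty$. Thus for every $\xi$,
\begin{equation}\label{tails}
\int_\xi^\infty h\pi\,dx=-\int_{-\infty}^\xi h\pi\,dx=\frac{\pi(\xi)h'(\xi)}{r}.
\end{equation}
Since $\pi$ has total mass one, it follows that
\[
\iint_{x<\xi<y}[h(y)-h(x)]\,\pi(x)\pi(y)\,dx\,dy=\frac{\pi(\xi)h'(\xi)}{r}.
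\]
The Cauchy-Schwarz inequality and Tonelli's theorem now give
\begin{align*}
\Var(f)&=\iint_{x<y}\Big|\int_x^yf'(\xi)\,d\xi\Big|^2\pi(x)\pi(y)\,dx\,dy\\
&\le\iint_{x<y}\Big(\int_x^y\frac{|f'(\xi)|^2}{h'(\xi)}\,d\xi\Big)[h(y)-h(x)]\,\pi(x)\pi(y)\,dx\,dy
=\frac1r\int_\R|f'(\xi)|^2\pi(\xi)\,d\xi.
\end{align*}
Equality holds precisely when $f'/h'$ is constant almost everywhere.\qed

\subsection{Proof of Theorem \ref{thm}}

The function $h$ lies in $L^2(\pi)$, so $-r$ is an eigenvalue. Let $-\lambda\ne0$ be any eigenvalue, with eigenfunction $f$ scaled so that $\int|f|^2\pi\,dx=1$. We apply \eqref{poincare} to a truncation of $f$. Fix a real, smooth, compactly supported $\chi$ that equals $1$ near the origin, and put $\chi_n(x)=\chi(x/n)$. As $b$ grows linearly, $\chi_n'$ and $L\chi_n$ are uniformly bounded and tend to zero pointwise. Integration by parts and dominated convergence give
\begin{align*}
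-\lambda\int\chi_nf\,\pi\,dx&=\int f\,(L\chi_n)\,\pi\,dx\ \to\ 0,\\
\int|(\chi_nf)'|^2\pi\,dx&=\int\big[(\re\lambda)\chi_n^2+(\chi_n')^2\big]|f|^2\pi\,dx\ \to\ \re\lambda.
\end{align*}
By the first line $\Var(\chi_nf)\to1$. By the second line and \eqref{poincare}, $r\le\re\lambda$.

Finally, for $\beta=0$, \eqref{zero} shows that $\V(\theta)$ is the left-hand side of \eqref{gamma} multiplied by the nonzero factor $\Gamma(\frac12)^2\,2^{(1-\theta-\theta/\eta)/2}$.\qed

\subsection{Proof of Proposition \ref{prop:time}}

Here we use two general facts about one-dimensional diffusions. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi)$. First, $p(x,t;x_0)=\pi(x)k_t(x_0,x)$, where the kernel $k_t$ is symmetric and continuous and satisfies $k_{t+t'}(x,y)=\langle k_t(x,\cdot),k_{t'}(y,\cdot)\rangle$; see \cite[Section~4.11]{IM}. Second, the transition operators on $L^2(\pi)$ are $P_t=e^{-tS}$, where $S$ is the self-adjoint operator associated with the form $\int|f'|^2\pi\,dx$ on the functions of Proposition~\ref{prop:P}; see \cite{Fuk}.

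We have $S1=0$, and $\langle h,1\rangle=0$ by \eqref{tails}. Proposition~\ref{prop:P} says that, on the orthogonal complement of the constants, the spectrum of $S$ lies in $[r,\infty)$ and the eigenspace for $r$ is spanned by $h$. By the spectral theorem and dominated convergence, every $f\in L^2(\pi)$ therefore satisfies
\begin{equation}\label{L2}
e^{rt}\big(P_tf-\langle f,1\rangle\big)\to\langle f,h\rangle\,h\quad\text{in }L^2(\pi),\qquad t\to\infty.
\end{equation}
Let $f_x=k_1(x,\cdot)$. Since $\langle f_x,f_y\rangle=k_2(x,y)$, the map $x\mapsto f_x$ is continuous from $\R$ to $L^2(\pi)$. The identities $P_11=1$ and $P_1h=e^{-r}h$ thus give $\langle f_x,1\rangle=1$ and $\langle f_x,h\rangle=e^{-r}h(x)$ for every $x$. Taking $f=f_{x_0}$ in \eqref{L2} and pairing with $f_x$, we obtain
\[
e^{rt}\big[k_{t+2}(x_0,x)-1\big]=e^{rt}\langle P_tf_{x_0}-1,f_x\rangle\to e^{-2r}h(x_0)h(x),
\]
which is \eqref{longtime}.\qed

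\begin{thebibliography}{99}

\bibitem{BJ} M. Bonnefont and A. Joulin. Intertwining relations for one-dimensional diffusions and application to functional inequalities. \textit{Potential Analysis} 41:1005--1031, 2014. arXiv:1304.3595.

\bibitem{Chen} M.-F. Chen. Analytic proof of dual variational formula for the first eigenvalue in dimension one. \textit{Science in China Series A} 42:805--815, 1999.

\bibitem{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \textit{Transactions of the American Mathematical Society} 349:1239--1267, 1997.

\bibitem{DGS} M. Decamps, M. Goovaerts and W. Schoutens. Self exciting threshold interest rates models. \textit{International Journal of Theoretical and Applied Finance} 9:1093--1122, 2006.

\bibitem{Fuk} M. Fukushima. On general boundary conditions for one-dimensional diffusions with symmetry. \textit{Journal of the Mathematical Society of Japan} 66:289--316, 2014.

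\bibitem{GG} D. Gamarnik and D.~A. Goldberg. On the rate of convergence to stationarity of the $M/M/N$ queue in the Halfin-Whitt regime. \textit{Annals of Applied Probability} 23:1879--1912, 2013.

\bibitem{GMR} O. Garnett, A. Mandelbaum and M. Reiman. Designing a call center with impatient customers. \textit{Manufacturing \& Service Operations Management} 4:208--227, 2002.

\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. \textit{Operations Research} 29:567--588, 1981.

\bibitem{HX} Y. Hu and Y. Xi. Parameter estimation for threshold Ornstein-Uhlenbeck processes from discrete observations. arXiv:2011.10793, 2020.

\bibitem{IM} K. It\^o and H.~P. McKean. \textit{Diffusion Processes and their Sample Paths}. Springer, Berlin, 1965.

\bibitem{vLK} J.~S.~H. van Leeuwaarden and C. Knessl. Spectral gap of the Erlang A model in the Halfin-Whitt regime. \textit{Stochastic Systems} 2:149--207, 2012. arXiv:1302.2507.

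\bibitem{Temme} N.~M. Temme. Parabolic cylinder functions. Chapter 12 of \textit{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
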